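# A short proof of the mixed Poisson approximation for node depths in random binary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grübel and Stefanoski proved that the depth of a central key in a random binary search tree is within Wasserstein distance $O(1/\sqrt{\log n})$ of a certain mixed Poisson law. We give a short proof based on one observation: a key can be made an ancestor of the given key without destroying any other ancestor. The proof gives an explicit bound for every key and every mixing law of finite variance. It also gives their total variation theorem with a smaller constant.

## 1. Results

Insert the keys $1,\dots,n$ into a binary search tree in uniformly random order. Let $X_{n,l}$ be the depth of key $l$, where the root has depth $0$.

For $f:\mathbb N_0\to\mathbb R$, write $\Delta f(k)=f(k+1)-f(k)$ and $\|f\|=\sup_k|f(k)|$. For laws $P,Q$ on $\mathbb N_0$, put
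$$
d_W(P,Q)=\sup_{\|\Delta f\|\le1}\Big|\int f\,dP-\int f\,dQ\Big|,\qquad d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|.
$$
Inside these distances, a random variable stands for its law. We write $\mathrm{MixPo}(\nu)$ for the Poisson law whose parameter is random with law $\nu$. The harmonic numbers are $H_k$, and $\gamma$ is Euler's constant.

### Previous results

Arora and Dent [2] showed that $EX_{n,l}=H_l+H_{n+1-l}-2$. Devroye [9] connected depths with records. Devroye and Neininger [10] proved asymptotic normality for all keys, by comparing the depth with a sum of independent indicators up to an $O(1)$ error in $L^1$; see also [1]. The finest approximation I know of is the main theorem of Grübel and Stefanoski.

**Theorem A** ([12, Theorem 6]). *Let $t\in(0,1)$ and $l_n/n=t+O(1/\sqrt{\log n})$. Let $\xi$ be exponential with mean $1$, and let $\nu_{n,t}$ be the law of*
$$\big(2\log n+2\gamma+\log(t(1-t))-2\xi\big)^+.$$
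*Then $d_W\big(X_{n,l_n},\mathrm{MixPo}(\nu_{n,t})\big)=O(1/\sqrt{\log n})$.*

They also proved a companion result.

**Theorem B** ([12, Theorem 3]). *For $n\ge2$ and $1\le l\le n$,*
$$d_{TV}\big(X_{n,l},\mathrm{Po}(EX_{n,l})\big)\le\frac{28+\pi^2}{\log n}.$$

The proof of Theorem A in [12] first represents the depth as two Bernoulli sums whose dependent random lengths are mixtures of hypergeometric variables. It applies a Poisson approximation conditionally on these lengths. It then couples the resulting random parameter to $\nu_{n,t}$. This last step needs a logarithmic moment estimate for hypergeometric laws and six error terms, two of which are split again into three. The topic is revisited in [11], but I know of no other proof of Theorem A.

### What is new

We deduce both theorems from the following one.

**Theorem 1.** *Let $n\ge2$, $1\le l\le n$ and $\lambda=EX_{n,l}$.*

*(a) For every law $\nu$ on $[0,\infty)$ with mean $\mu>0$ and variance $\sigma^2<\infty$,*
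$$
|\lambda-\mu|\;\le\; d_W\big(X_{n,l},\mathrm{MixPo}(\nu)\big)\;\le\;|\lambda-\mu|+\frac{4\pi^2}{9\sqrt\lambda}+\frac{4\sigma^2}{3\sqrt\mu}.
$$

*(b) We have*
$$d_{TV}\big(X_{n,l},\mathrm{Po}(\lambda)\big)\le\frac{\pi^2}{3\lambda}\le\frac{2\pi^2}{3\log n}.$$

The new step is Lemma 2, which bounds the error in the Poisson identity for $X_{n,l}$ by an absolute constant, using a direct coupling. It is the only step that concerns trees. The representation, the hypergeometric estimates, the conditional approximation and the coupling of mixing laws in [12] are not needed.

The framework is the Stein–Chen method [7], in its form for positively related indicators [5, Chapter 2]. Holmgren and Janson [13] used Stein couplings in the same tree model to count fringe subtrees. The general facts we need (Lemmas 3–5) are known. Their short proofs are included, so no approximation theorem is used as a black box.

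## 2. The coupling

A variable $Z\sim\mathrm{Po}(x)$ satisfies
$$
E[Zg(Z)]=x\,Eg(Z+1)\qquad\text{whenever }\|\Delta g\|<\infty. \tag{1}
$$
Say that an $\mathbb N_0$-valued variable $W$ of finite variance has *defect at most $K$* if
$$
\big|E[Wg(W)]-EW\cdot Eg(W+1)\big|\le K\|\Delta g\|\qquad\text{whenever }\|\Delta g\|<\infty .
$$

**Lemma 2.** *For all $n$ and $l$, the depth $X=X_{n,l}$ has defect at most $\pi^2/3$.*

*Proof.* **Ancestors.** For $j\ne l$, let $B_j$ be the set of keys between $j$ and $l$, both included. We use the classical criterion (see [14]) that $j$ is an ancestor of $l$ exactly when $j$ is inserted first among $B_j$.

To see this, note that all keys of $B_j$ have the same search path until one of them is inserted. That key therefore becomes an ancestor of all the others. If it is not $j$, then either it is $l$, or it separates $j$ and $l$ into different subtrees.

Let $I_j$ be the indicator that $j$ is first in $B_j$. Then
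$$
X=\sum_{j\ne l}I_j,\qquad p_j:=EI_j=\frac1{|B_j|},\qquad \lambda=\sum_{j\neq l}p_j=H_l+H_{n+1-l}-2. \tag{2}
$$

**Forcing an ancestor.** Fix $j$. Redistribute the insertion times of the keys in $B_j$ among those keys, so that $j$ gets the earliest time and the others keep their relative order. Leave all other times unchanged, and mark the new quantities with a prime.

This map on insertion orders is $|B_j|$-to-one onto the event $\{I_j=1\}$. So the new order has the law of the old one conditioned on $I_j=1$. For $k\ne j,l$ there are three cases.

- If $k$ lies between $j$ and $l$, then $B_k\subseteq B_j\setminus\{j\}$. The relative order in $B_k$ is unchanged, so $I_k'=I_k$.
- If $j$ lies between $k$ and $l$, then $B_j\subseteq B_k\setminus\{k\}$. The time of $k$ and the set of times in $B_k$ are unchanged, so $I_k'=I_k$.
- If $l$ lies between $j$ and $k$, call $k$ *opposite* to $j$. Then $B_k\cap B_j=\{l\}$, and $l$ can only have been delayed. So $I_k'\ge I_k$.

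Since $I_j'=1$, it follows that
$$
|X'-(X+1)|\le I_j+\sum_{k\text{ opposite }j}(I_k'-I_k).
$$
The conditional law gives $E[I_jg(X)]=p_jEg(X')$ and $p_jE(I'_k-I_k)=\operatorname{Cov}(I_j,I_k)$. Hence
$$
\big|E[I_jg(X)]-p_jEg(X+1)\big|\le\|\Delta g\|\Big(p_j^2+\sum_{k\text{ opposite }j}\operatorname{Cov}(I_j,I_k)\Big).
$$
Summing over $j$ shows that $X$ has defect at most
$$
\sum_{j\ne l}p_j^2+2\sum_{j<l<k}\operatorname{Cov}(I_j,I_k). \tag{3}
$$

**Covariances.** Let $j<l<k$, $a=|B_j|$ and $b=|B_k|$. The event $I_j=I_k=1$ occurs in two disjoint ways. Either $j$ is first in $B_j\cup B_k$ and $k$ is first in $B_k$, or the same holds with $j$ and $k$ exchanged. Therefore
$$
\operatorname{Cov}(I_j,I_k)=\frac1{a+b-1}\Big(\frac1b+\frac1a\Big)-\frac1{ab}=\frac1{ab(a+b-1)}.
$$
Telescoping in $b$ and then in $a$ gives
$$
\sum_{a,b\ge2}\frac1{ab(a+b-1)}=\sum_{a\ge2}\frac1{a(a-1)}\sum_{b=2}^a\frac1b=\sum_{b\ge2}\frac1{b(b-1)}=1 .
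$$
So (3) is at most $2\sum_{a\ge2}a^{-2}+2=\pi^2/3$. ∎

## 3. Two standard Poisson facts

The first fact is the argument behind [5, Theorem 1.C]; see also [8].

**Lemma 3.** *If $\nu$ has mean $\mu$ and variance $\sigma^2<\infty$, then $Y\sim\mathrm{MixPo}(\nu)$ has mean $\mu$ and defect at most $\sigma^2$.*

*Proof.* Write $Y=N(\Lambda)$, where $N$ is a unit rate Poisson process and $\Lambda\sim\nu$ is independent of $N$. Then $EY=\mu$. Put $h(x)=Eg(N(x)+1)$. Since $E|N(x)-N(y)|=|x-y|$, we have $|h(x)-h(y)|\le\|\Delta g\|\,|x-y|$. Applying (1) conditionally on $\Lambda$ gives
$$
\big|E[Yg(Y)]-\mu Eg(Y+1)\big|=\big|E\big[(\Lambda-\mu)(h(\Lambda)-h(\mu))\big]\big|\le\sigma^2\|\Delta g\|.\qquad∎
$$

The second fact is the Wasserstein Stein bound [5, Lemma 1.1.5]; see [6] for a better constant. We prove it by Barbour's interpolation [3].

**Lemma 4.** *If $W$ has mean $\lambda>0$ and defect at most $K$, then*
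$$d_W(W,\mathrm{Po}(\lambda))\le \frac{4K}{3\sqrt\lambda}.$$

*Proof.* Let $\|\Delta f\|\le1$ and $Z\sim\mathrm{Po}(\lambda)$. It suffices to find $g$ with $\|\Delta g\|\le4/(3\sqrt\lambda)$ and
$$
f(k)-Ef(Z)=\lambda g(k+1)-kg(k)\qquad(k\ge0), \tag{4}
$$
since we can then put $k=W$ and take expectations.

For $0\le s\le 1$, let $V_{k,s}$ be the sum of independent $\mathrm{Bin}(k,s)$ and $\mathrm{Po}(\lambda(1-s))$ variables. Thus $V_{k,0}\sim \mathrm{Po}(\lambda)$ and $V_{k,1}=k$. Differentiating the binomial and Poisson weights, which is allowed because $f$ grows at most linearly, gives
$$
\frac d{ds}Ef(V_{k,s})=k\,E\Delta f(V_{k-1,s})-\lambda\,E\Delta f(V_{k,s}).
$$
The first term is absent for $k=0$. Integrating over $s$ shows that (4) is solved by
$$
g(k+1)=-\int_0^1E\Delta f(V_{k,s})\,ds,\qquad g(0)=g(1).
$$
In law, $V_{k+1,s}$ is $V_{k,s}$ plus an independent Bernoulli$(s)$ variable. Hence
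$$
\Delta g(k+1)=-\int_0^1s\,E\Delta^2f(V_{k,s})\,ds .
$$
For $U\sim\mathrm{Po}(x)$ with $x>0$ and $\|\varphi\|\le1$, identity (1) and Cauchy–Schwarz give
$$|E\Delta\varphi(U)|=\frac{|E[(U-x)\varphi(U)]|}{x}\le \frac1{\sqrt x}.$$
Apply this conditionally on the binomial part of $V_{k,s}$, with $\varphi$ a shift of $\Delta f$. We obtain
$$
\|\Delta g\|\le\int_0^1\frac{s\,ds}{\sqrt{\lambda(1-s)}}=\frac4{3\sqrt\lambda}.\qquad∎
$$

## 4. Proof of the main theorem

*Proof of Theorem 1(a).* The lower bound follows by taking $f(k)=k$. For the upper bound, Lemmas 2–4 give
$$
d_W(X_{n,l},\mathrm{Po}(\lambda))\le\frac{4\pi^2}{9\sqrt\lambda},\qquad d_W(\mathrm{Po}(\mu),\mathrm{MixPo}(\nu))\le\frac{4\sigma^2}{3\sqrt\mu}. \tag{5}
$$
Also $d_W(\mathrm{Po}(\lambda),\mathrm{Po}(\mu))\le E|N(\lambda)-N(\mu)|=|\lambda-\mu|$. Add the three bounds. ∎

*Proof of Theorem A.* Put $m=2\log n+2\gamma+\log(t(1-t))$, which is positive for large $n$. Since $x\mapsto x^+$ is 1-Lipschitz, $\nu_{n,t}$ has variance $\sigma^2\le\operatorname{Var}(2\xi)=4$. Its mean is
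$$
\mu=m-2+E(2\xi-m)^+=m-2+2e^{-m/2}=m-2+O(1/n).
$$
By (2), the expansion $H_k=\log k+\gamma+O(1/k)$ and the hypothesis on $l_n$,
$$
\lambda=H_{l_n}+H_{n+1-l_n}-2=m-2+O(1/\sqrt{\log n}).
$$
So all three terms of the upper bound in Theorem 1(a) are $O(1/\sqrt{\log n})$. ∎

## 5. Total variation

For Theorem B we replace Lemma 4 by the classical bound of Barbour and Eagleson [4]; see [5, Lemma 1.1.1]. We recall the usual proof.

**Lemma 5.** *If $W$ has mean $\lambda>0$ and defect at most $K$, then $d_{TV}(W,\mathrm{Po}(\lambda))\le K/\lambda$.*

*Proof.* It suffices to solve (4) for $f=\mathbf 1_A$ with $\|\Delta g\|\le1/\lambda$. Let $q_k=P(Z=k)$ and $F_k=P(Z\le k)$. Since $kq_k=\lambda q_{k-1}$, a solution is $g_A=\sum_{i\in A}g_i$, where
$$
g_i(k+1)=\frac{q_i\,(\mathbf 1_{\{i\le k\}}-F_k)}{\lambda q_k},\qquad g_i(0)=g_i(1).
$$
Term by term, $F_k/q_k=\sum_{r=0}^kq_{k-r}/q_k$ increases in $k$, and $(1-F_k)/q_k=\sum_{r\ge1}q_{k+r}/q_k$ decreases. So for $k\ge1$ we have $\Delta g_i(k)\le0$ unless $i=k$. In that case
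$$
\Delta g_k(k)=\frac{1-F_k}\lambda+\frac{F_{k-1}}k\le\frac1\lambda,
$$
because $q_{r-1}/k\le q_r/\lambda$ for $1\le r\le k$. Hence $\Delta g_A\le1/\lambda$ for every $A$. Since $g_{A^c}=-g_A$, we get $\|\Delta g_A\|\le1/\lambda$. ∎

*Proof of Theorem 1(b) and Theorem B.* Lemmas 2 and 5 give the bound $\pi^2/(3\lambda)$. A termwise comparison gives $H_{n+1-l}-1\ge H_n-H_l$, so
$$
\lambda\ge H_n-1\ge\tfrac12H_{n-1}\ge\tfrac12\log n . \tag{6}
$$
Finally, $2\pi^2/3<28+\pi^2$. ∎

**Remark.** The mixed Poisson law was introduced in [12] to accommodate the Wasserstein metric. By (5) and (6), the ordinary Poisson law $\mathrm{Po}(EX_{n,l})$ already achieves the rate $O(1/\sqrt{\log n})$ in that metric, uniformly over all keys. More generally, Theorem 1(a) shows that a sequence of mixing laws with bounded variances achieves this rate if and only if their means equal $EX_{n,l}+O(1/\sqrt{\log n})$.
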